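\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Which Cyclic Quadrilaterals Embed into Transitive Sets?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leader, Russell and Walters found a transcendence condition that
prevents a cyclic quadrilateral from embedding into a finite transitive
set. We give a condition that is both necessary and sufficient for such
an embedding. It depends only on the affine relation between the
vertices, and it shows that some cyclic quadrilaterals with algebraic
coordinates do not embed. The proof rests on a characterisation valid
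for all finite sets: a set embeds into a finite transitive set if and
only if it embeds into an orbit of a rational orthogonal group. In
particular, every finite spherical set with rational squared distances
does so.
\end{abstract}

\section{Introduction}
A finite Euclidean set is \emph{Ramsey} if, for each $k$, every
$k$-colouring of a space of high enough dimension has a monochromatic
congruent copy of it. It is \emph{transitive} if its symmetry group has
a single orbit on it, and \emph{subtransitive} if it is congruent to a
subset of a finite transitive set, of any dimension. Erd\H{o}s, Graham,
Montgomery, Rothschild, Spencer and Straus~\cite{egmrss} proved that
Ramsey sets are spherical, and Graham~\cite{graham} conjectured the
converse. Leader, Russell and Walters~\cite{lrw} conjectured instead
that the Ramsey sets are the subtransitive ones.

In~\cite{quad} they showed that these two conjectures already disagree
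on four points: if $x,y,z,w$ are distinct points of a circle with
\begin{equation}\label{e:old}
w=z+\alpha(x-z)+\beta(y-z),
\end{equation}
where $\alpha\ne1$ and $\beta$ is transcendental over $\Q(\alpha)$, then
$xyzw$ is not subtransitive. Eberhard~\cite{eberhard} extended their
argument to almost all sets of $d+2$ points on a sphere in $\R^d$.

Both conjectures have now been refuted. P\'alv\"olgyi~\cite{heptagon}
gave a cyclic heptagon that is not Ramsey. OpenAI~\cite{openai}
classified the Ramsey sets, and deduced that all subtransitive sets and
all cyclic quadrilaterals are Ramsey. This leaves the question of which
sets are subtransitive. The results above exclude sets by transcendence
or by measure, and as far as we know it has been open whether a
spherical set with algebraic coordinates can fail to be subtransitive.

Our main result settles the question for every cyclic quadrilateral.
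Note that the numbers $\lambda_i$ in it are unique up to a common factor
and are all non-zero, as no three vertices are collinear.

\begin{theorem}\label{t:main}
Let $x_1,x_2,x_3,x_4$ be distinct points of a circle, and let
$\lambda_1,\dots,\lambda_4$ be reals, not all zero, with
$\sum\lambda_i=0$ and $\sum\lambda_ix_i=0$. Then $x_1x_2x_3x_4$ is
subtransitive if and only if, for all distinct $i,j,k$, there is a
polynomial $P_{ijk}\in\Q[s,t]$ that has no zero in $[0,1]^2$ and
satisfies
\[
P_{ijk}(\lambda_i/\lambda_j,\ \lambda_j/\lambda_k)=0.
\]
\end{theorem}
\noindent
To recover the theorem of~\cite{quad}, take
$\lambda=(\alpha,\beta,1-\alpha-\beta,-1)$ in~(\ref{e:old}). Rational
polynomial relations survive the substitution $\beta\mapsto0$. This
makes $\lambda_2$ zero, and leaves three non-zero numbers of which two
have a ratio in $(0,1]$. So some $P_{2jk}$ cannot exist.

In the other direction, the quadrilateral is subtransitive whenever
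$|x_1-x_2|^2/|x_3-x_4|^2$ is rational; the value $1$ gives the familiar
case of a trapezium. Indeed, the symmetric matrix
$(\lambda_i\lambda_j|x_i-x_j|^2)$ has zero row sums, so its $(1,2)$ and
$(3,4)$ entries are equal. Thus
$\lambda_1\lambda_2/(\lambda_3\lambda_4)$ is a positive rational, and
each $P_{ijk}$ can be taken to be one of
\[
st^2+c(1+t+st),\qquad s+c(1+t+st),\qquad 1+cs(1+t+st)
\]
with $c>0$. For algebraic parameters the criterion is a test of finitely
many signs.

\begin{corollary}\label{c:alg}
Suppose that $\lambda_4=1$ and that
$K=\Q(\lambda_1,\lambda_2,\lambda_3)$ is a number field. Then
$x_1x_2x_3x_4$ is subtransitive if and only if
$\lambda_1\lambda_2\lambda_3$ is positive under every embedding of $K$
in $\R$. In particular, for $-1<a<1$, the kite
\[
(-1,0),\ (1,0),\ (a,\sqrt{1-a^2}),\ (a,-\sqrt{1-a^2})
\]
is subtransitive if and only if $a$ is algebraic and all its real
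conjugates lie in $(-1,1)$.
\end{corollary}
\begin{proof}
The pair $(\lambda_i/\lambda_j,\lambda_j/\lambda_k)$ generates $K$. A
rational polynomial vanishing at it vanishes at all its real conjugates,
and the sum of the squares of a set of generators of its ideal has no
other real zeros. So the condition of Theorem~\ref{t:main} fails exactly
when some real embedding gives three of the $\lambda_i$ the same sign,
that is, makes the product of all four negative. For the kite,
$\lambda=(a-1,-a-1,1,1)$; the case of transcendental $a$
is~\cite[Corollary~2]{quad}.
\end{proof}
\noindent
Thus the kite is not subtransitive for $a=\sqrt2-1$, but it is for
$a=\sqrt[3]2-1$ and for every rational $a$.

The transitive sets needed for Theorem~\ref{t:main} come from the
following general result. Write $O_m(\Q)$ for the group of $m\times m$
orthogonal matrices with rational entries.

\begin{theorem}\label{t:orbit}
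For a finite Euclidean set $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is subtransitive.
\item[(ii)] For some $m$, there is a congruent copy of $X$ in an orbit
of $O_m(\Q)$ on $\R^m$.
\item[(iii)] For some $m$, there is a congruent copy $y_1,\dots,y_n$ of
$X$ in $\R^m$ such that the element $\sum_{k=1}^m y_{ik}\otimes y_{ik}$
of $\R\otimes_\Q\R$ does not depend on $i$.
\end{enumerate}
\end{theorem}
\noindent
For comparison, the criterion of~\cite{openai} says that a set $X$
affinely spanning $\R^d$ is Ramsey if and only if there are finitely
many affine functions $f_k$ and rationals $c_k$ such that
$\sum c_k\nabla f_k(\nabla f_k)^T=I$ and $\sum c_kf_k(x)\otimes f_k(x)$
is constant on $X$. Theorem~\ref{t:orbit} says that $X$ is subtransitive
precisely when the $c_k$ can be taken positive. The implication from (i)
to (iii) is easy; the new part is the converse.

\begin{corollary}\label{c:rat}
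Every finite spherical set whose squared distances are rational is
subtransitive.
\end{corollary}
\begin{proof}
The circumcentre in the affine hull is a rational affine combination of
the points, so the Gram matrix about this centre is rational. A rational
positive semidefinite matrix is a sum of matrices $ff^T$ with $f$ a
rational vector: diagonalise it over $\Q$, and write each diagonal entry
as a sum of squares. Hence the set is congruent to a set of rational
vectors of equal length, and these satisfy (iii).
\end{proof}

\section{Proof of Theorem~\ref{t:orbit}}
We want a copy of $X$ whose points are coordinate permutations of one
another. This amounts to finding a finitely supported measure on a
lattice with the same image under several projections. Signed measures
with prescribed cancellation under projections are constructed
in~\cite{openai} by means of Laurent polynomials, and we use the same
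language. Our difficulty is that the measure has to be non-negative.

\begin{lemma}\label{l:key}
Let $q$ be a positive integer, and let $M_1,\dots,M_n$ be $m\times m$
integer matrices with $M_iM_i^T=q^2I$. Define
$\pi_i\colon\Z^m\times\Z^m\to\Z^m$ by $\pi_i(a,b)=a+M_ib$. Then every
point of $\Z^m\times\Z^m$ lies in the support of a finitely supported
non-negative measure $\mu$ with $\pi_1\mu=\dots=\pi_n\mu$.
\end{lemma}

A Gaussian measure has equal images under the $\pi_i$, and we show by
duality that there is no obstruction other than those that a Gaussian
would detect. Treating positivity one direction at a time is in the
spirit of Einsiedler, Mouat and Tuncel~\cite{emt}. The descent in Step~2
is a device of Bieri and Strebel~\cite{bs}, and Step~3 is a standard
argument from the theory of positive harmonic functions on abelian
groups.

\begin{proof}
We use induction on $n$. There is nothing to prove if the $M_i$ are all
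equal, so suppose not. Let $A\subset\Z^m$ be the group generated by the
columns of the matrices $M_i-M_j$, and let $U=\pi_i^{-1}(A)$, which does
not depend on $i$. Write $A_\R$ and $U_\R$ for their real spans. Since
we may translate $\mu$ by any vector $(a,0)$, it is enough to treat
points of $U$.

Let $R=\R[A]$ be the group algebra, with basis $\tau^a$ for $a\in A$.
The finitely supported signed measures on $U$ form the group algebra
$\R[U]$, with basis $\delta_u$. We identify $\tau^a$ with
$\delta_{(a,0)}$, so that each $\pi_i\colon\R[U]\to R$ is a homomorphism
of $R$-algebras. Put
\[
D\mu=(\pi_i\mu-\pi_n\mu)_{i<n}\in R^{n-1},\qquad
E=D(\R[U]),\qquad [u]=D\delta_u.
\]
As $R$ is Noetherian, the $R$-module $E$ is generated by the $[u]$ with
$u$ in some finite set $S\subset U$. For $e,e'\in E$, write $e\le e'$ if
$e'-e=D\mu$ for some non-negative $\mu$. This preorder is preserved by
addition, by positive scalars and by the $\tau^a$. We shall show that
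$e\ge0$ for \emph{every} $e\in E$. This suffices, since if $-[u]=D\mu$
with $\mu$ non-negative then $\delta_u+\mu$ is as required.

\medskip\noindent
\emph{Step 1. Let $u\in U$ and $0\ne\xi\in A_\R$. There are
$a_1,\dots,a_L\in A$ with $\xi\cdot a_l<0$, and
$r_1,\dots,r_L\in R^{n-1}$, such that for each $k\ge0$ the element
\begin{equation}\label{e:ek}
e_k=\sum_{l=1}^L\tau^{ka_l}r_l
\end{equation}
lies in $E$ and satisfies $e_k\ge[u]$.}

Divide the indices $i$ into classes according to the value of
$M_i^T\xi$. There are at least two classes, because $\xi$ is not
orthogonal to $A$. Apply the induction hypothesis to a class $J$,
restrict the resulting measure to $U$, and rescale. This gives a
non-negative $\kappa_J\in\R[U]$ such that $\pi_i(\delta_u+\kappa_J)$ has
the same value $\rho_J$ for all $i\in J$. Let $\rho=\sum_J\rho_J$. After
adding the non-negative element $\rho-\rho_J$ of $R$ to $\kappa_J$, we
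have
\[
\pi_i(\delta_u+\kappa_J)=\rho\qquad\text{for all $J$ and all $i\in J$.}
\]

For $i\in J$, the real vector $v=(-q^2\xi,M_i^T\xi)$ satisfies
$\pi_jv=0$ for $j\in J$, while
\[
\xi\cdot\pi_jv=-\tfrac12|M_j^T\xi-M_i^T\xi|^2<0\qquad(j\notin J).
\]
The equations have rational coefficients and the inequalities are
strict, so there is an integer vector $v_J$ with $\pi_jv_J=0$ for
$j\in J$ and $\xi\cdot\pi_jv_J<0$ for $j\notin J$. In particular
$v_J\in U$. Put $\mu_k=\delta_u+\sum_J\delta_{kv_J}\kappa_J$. Then
\[
\pi_j\mu_k=\rho+\sum_{J\not\ni j}\tau^{k\pi_jv_J}\,\pi_j\kappa_J,
\]
so $e_k=D\mu_k$ has the stated properties.

\medskip\noindent
\emph{Step 2. There is $e^*\ge0$ such that each $e\in E$ satisfies
$-Ne^*\le e\le Ne^*$ for some $N>0$.}

In Step 1, divide $T^k$ by $\prod_l(T-\tau^{a_l})$. The remainder is
$\sum_{h<L}c_{kh}T^h$, where $c_{kh}$ is a homogeneous polynomial of
degree $k-h$ in $\tau^{a_1},\dots,\tau^{a_L}$. By~(\ref{e:ek}) we have
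$e_k=\sum_{h<L}c_{kh}e_h$. Express $e_0,\dots,e_{L-1}$ in terms of the
generators of $E$, and then take $k$ large. We find that $[u]$ is
bounded above by a real linear combination of elements $\tau^a[u']$ with
$u'\in S$ and $\xi\cdot a<0$.

The same bound serves for all directions close to $\xi$. By compactness
there are therefore $\varepsilon,C>0$ such that, for every $u\in S$ and
every unit vector $\xi\in A_\R$, there is such a bound in which all the
exponents have $\xi\cdot a\le-\varepsilon$ and $|a|\le C$. Given
$c\in A$ with $|c|>C^2/\varepsilon$, take $\xi=c/|c|$ and multiply the
bound by $\tau^c$. Since
\[
|c+a|^2\le|c|^2-2\varepsilon|c|+C^2<|c|^2,
\]
this bounds $\tau^c[u]$ above by a linear combination of elements
$\tau^{c'}[u']$ with $u'\in S$ and $|c'|<|c|$. Let $e^*$ be the sum of
the $\tau^c[u]$ with $u\in S$ and $|c|\le C^2/\varepsilon$. By induction
on the integer $|c|^2$, every $\tau^c[u]$ with $u\in S$ lies between $0$
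and a positive multiple of $e^*$. These elements span $E$, so Step 2
follows.

\medskip
If $-e^*\ge0$ we are now done. Suppose for a contradiction that it is
not.

\medskip\noindent
\emph{Step 3. There are an order-preserving linear map $F\colon E\to\R$
with $F(e^*)=1$, and a vector $\xi\in A_\R$, such that
$F(\tau^ae)=\exp(\xi\cdot a)F(e)$ for all $a\in A$ and $e\in E$.}

Let $\mathcal K$ be the set of order-preserving linear maps
$F\colon E\to\R$ with $F(e^*)=1$. The function
$e\mapsto\inf\{t:e\le te^*\}$ is finite and sublinear, and takes the
value $1$ at $e^*$, so $\mathcal K$ is non-empty by the Hahn--Banach
theorem. It is convex, and by Step 2 it is compact in the topology of
pointwise convergence.

For $a\in A$ we have $\tau^{-a}e^*\le Ne^*$ for some $N>0$, so
$F(\tau^ae^*)>0$ for all $F\in\mathcal K$. Hence
$F\mapsto F(\tau^a\,\cdot\,)/F(\tau^ae^*)$ maps $\mathcal K$
continuously to itself. By the Schauder--Tychonoff theorem it has a
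fixed point, which satisfies $F(\tau^a\,\cdot\,)=\theta F$ for some
$\theta>0$. The members of $\mathcal K$ satisfying this equation, with
this $\theta$, form a non-empty compact convex set that is preserved by
the maps attached to all other elements of $A$. So we may repeat the
argument for each member of a basis of $A$ in turn.

\medskip\noindent
\emph{Step 4. No such $F$ exists.}

Suppose first that $\xi\ne0$, and apply Step 1 to this $\xi$ and any
$u\in U$. The real sequence $F(e_k)$ satisfies a linear recurrence whose
characteristic roots $\exp(\xi\cdot a_l)$ lie in $(0,1)$, so it tends to
zero. But $0\le F([u])\le F(e_k)$. Thus $F([u])=0$ for all $u\in U$,
contradicting $F(e^*)=1$.

Now suppose that $\xi=0$. Then $F$ vanishes on $\mathfrak mE$, where
$\mathfrak m$ is the ideal of $R$ generated by the elements $\tau^a-1$.
By the Artin--Rees lemma,
$E\cap\mathfrak m^NR^{n-1}\subset\mathfrak mE$ for some $N$. So $F$
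extends to a linear functional on $R^{n-1}$ that vanishes on
$\mathfrak m^NR^{n-1}$. A functional on $R$ vanishing on $\mathfrak m^N$
has the form $\tau^a\mapsto\phi(a)$, where all $N$-fold differences of
$\phi$ are zero; thus $\phi$ is a polynomial. It follows that there are
polynomials $\phi_1,\dots,\phi_n$ on $A_\R$, with sum zero, such that
\[
F([u])=\sum_{i=1}^n\phi_i(\pi_iu)\qquad(u\in U).
\]
The right side is a non-zero polynomial on $U_\R$ that is non-negative
on the lattice $U$. Its homogeneous part $\Psi$ of highest degree is
then non-negative in every rational direction, and so on all of $U_\R$.
Taking the parts of the $\phi_i$ of this degree, we have
$\Psi=\sum\psi_i\circ\pi_i$ with $\sum\psi_i=0$.

Let $\Pi$ be the orthogonal projection of $\R^m$ onto $A_\R$, and let
$b$ and $g$ be independent standard Gaussian vectors in $\R^m$ and
$A_\R$ respectively. The random vector $u=(g-(I-\Pi)M_1b,\ b)$ has
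support $U_\R$, so $\Psi(u)$ has positive expectation. On the other hand
$\pi_iu=g+\Pi M_ib$, whose distribution does not depend on $i$. So
$\Psi(u)$ has expectation zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:orbit}]
Suppose that $X$ lies in a finite transitive set. We may take this to be
an orbit of a finite group $G$ of orthogonal maps. The map
$x\mapsto|G|^{-1/2}(gx)_{g\in G}$ preserves distances, and sends the
points of the orbit to coordinate permutations of one vector. This gives
(iii).

Given (iii), let $\theta$ be a column vector whose entries form a
$\Q$-basis for the span of the $y_{ik}$, and write $y_i=Y_i\theta$ with
$Y_i$ a rational matrix. The hypothesis says that $Y_i^TY_i$ does not
depend on $i$. So $Y_1c\mapsto Y_ic$ is a well-defined isometry between
subspaces of $\Q^m$. By Witt's theorem it extends to some
$O_i\in O_m(\Q)$, and then $O_iy_1=y_i$. This gives (ii).

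Finally, suppose that $y_i=O_iv$ with $O_i\in O_m(\Q)$ and $v\in\R^m$.
By adding points we may assume that the $O_i$ include all the signed
permutation matrices. Choose $q$ so that the matrices $M_i=qO_i^T$ are
integral, and apply Lemma~\ref{l:key} to a point $(0,b)$ with $b\ne0$.
On a fixed support the equations $\pi_i\mu=\pi_j\mu$ are rational, so we
may take the weights of $\mu$ to be positive integers. Thus there is a
list $(a_h,b_h)$, $1\le h\le N$, with some $b_h\ne0$, for which the
multiset $\{a_h+M_ib_h:1\le h\le N\}$ does not depend on $i$.

Put $\Sigma=\sum_hb_hb_h^T$. The matrix
$\sum_h(a_h+M_ib_h)(a_h+M_ib_h)^T$ does not depend on $i$. Adding its
values for $M_i=qO$ and $M_i=-qO$, we see that $O\Sigma O^T$ is the same
for all signed permutation matrices $O$. Hence $\Sigma=cI$ with $c>0$.
Now the vectors
\[
y_i'=\bigl(v\cdot(a_h+M_ib_h)\bigr)_{h=1}^N
\]
lie in one orbit of the symmetric group on $\R^N$, and
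\[
|y_i'-y_j'|^2=q^2\sum_h\bigl((y_i-y_j)\cdot b_h\bigr)^2=cq^2|y_i-y_j|^2.
\]
Rescaling gives (i).
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
We begin with necessity. As in~\cite{quad}, the polynomial is a
determinant. The extra point is that, once a monomial factor is removed,
it has no zeros even on the boundary of the square.

\begin{lemma}\label{l:nec}
If $x_1x_2x_3x_4$ is subtransitive then the polynomials $P_{ijk}$ exist.
\end{lemma}
\begin{proof}
By symmetry take $(i,j,k)=(1,2,3)$. By Theorem~\ref{t:orbit} we may
assume that $x_i=O_ix_4$ for $i=1,2,3$, with $O_i\in O_m(\Q)$. Put
$N_i=I-O_i$, so that $N_iw\cdot w=\frac12|N_iw|^2$ for all $w$. Let
$V_4=\R^m$, and for $a=1,2,3$ let
\[
V_a=\bigcap_{i=a}^3\ker N_i,\qquad W_a=V_{a+1}\cap V_a^\perp.
\]
These are rational subspaces, and $W=W_1\oplus W_2\oplus W_3=V_1^\perp$
is invariant under each $N_i$.

Put $(\ell_1,\ell_2,\ell_3)=(st,t,1)$. Let $L$ be the restriction of
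$\sum\ell_iN_i$ to $W$, and let $\Lambda$ be the map on $W$ that
multiplies $W_a$ by $\ell_a$. On $W_a$ we have
$L\Lambda^{-1}=\sum_{i\le a}(\ell_i/\ell_a)N_i$. Hence
$P(s,t)=\det(L\Lambda^{-1})$ is a polynomial with rational coefficients.
When $(s,t)=(\lambda_1/\lambda_2,\lambda_2/\lambda_3)$, the map $L$
kills the projection of $x_4$ to $W$. This projection is non-zero since
the $x_i$ are distinct, so $P$ vanishes at that point.

The component $w_a$ of $w$ in $W_a$ is zero when $w\in V_a$. So there is
a constant $C>0$ such that $|w_a|^2\le C\sum_{i\ge a}|N_iw|^2$ for all
$w$ and $a$. If $0<s,t\le1$ then $0<\ell_1\le\ell_2\le\ell_3$, and so
for $w\in W$ we have
\[
\Lambda w\cdot w=\sum_a\ell_a|w_a|^2\le3C\sum_i\ell_i|N_iw|^2
=6C\,Lw\cdot w.
\]
Thus all singular values of $\Lambda^{-1/2}L\Lambda^{-1/2}$ are at least
$1/(6C)$. It follows that $|P|\ge(6C)^{-\dim W}$ on $(0,1]^2$, and hence
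on $[0,1]^2$.
\end{proof}

From now on suppose that the $P_{ijk}$ exist. We aim at condition (iii)
of Theorem~\ref{t:orbit}. Roughly speaking, we put every complex
specialisation of the quadrilateral on a sphere, patch the resulting
Hermitian forms together, and write the outcome as a sum of squares. For
the last step we use the following theorem of Catlin and
D'Angelo~\cite{cd} (see also~\cite[Theorem~1]{dangelo}).

\begin{theorem}[Catlin and D'Angelo]\label{t:cd}
Let $H(z,w)$ be a square matrix of complex polynomials, each homogeneous
of degree $d$ in $z\in\C^n$ and of degree $d$ in $w\in\C^n$. Suppose
that $H(z,\bar z)$ is Hermitian and positive definite for all $z\ne0$.
Then there are an integer $N\ge0$ and finitely many column vectors $f_k$
of homogeneous polynomials of degree $N+d$ such that
$|z|^{2N}H(z,\bar z)=\sum_kf_k(z)f_k(z)^*$.
\end{theorem}

We first need a compact space of specialisations. Let
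\[
\Omega=\Bigl\{\ell\in(\C\setminus\{0\})^4:\sum\ell_i=0\Bigr\},\qquad
z(\ell)=(\ell_i/\ell_j)_{i,j}\in\C^{16},
\]
and let $Y$ be the closure of $\{[z(\ell)]:\ell\in\Omega\}$ in
$\PP^{15}(\C)$. This set is the image of a morphism defined over $\Q$,
so its Euclidean and Zariski closures agree and $Y$ is a variety defined
over $\Q$. Note that $\ell_i/\ell_j=z_{kj}/z_{ki}$ and
$\ell_j/\ell_k=z_{ji}/z_{ki}$. Let $Z$ be the subset of $Y$ on which all
the homogeneous polynomials
\[
z_{ki}^{\deg P_{ijk}}\,P_{ijk}(z_{kj}/z_{ki},\ z_{ji}/z_{ki})
\]
vanish. Then $Z$ is the zero set of finitely many rational homogeneous
polynomials $g_h$, and it contains the point $\zeta_0=[z(\lambda)]$.

Let $r_1(\ell),\dots,r_4(\ell)$ be the rows of the $4\times6$ matrix
with columns $\ell_j\mathbf e_i-\ell_i\mathbf e_j$ for $i<j$, where the
$\mathbf e_i$ are the standard basis vectors. Thus
$\sum\ell_ir_i(\ell)=0$. Consider $6\times6$ matrices $H(z,w)$ of
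polynomials, homogeneous of some common degree $d$ in each of
$z,w\in\C^{16}$, for which $H(z,\bar z)$ is Hermitian. The \emph{value}
of $H$ at $\zeta=[z]$ is $H(\zeta)=H(z,\bar z)/|z|^{2d}$. Multiplication
by $z\cdot w=\sum z_{ij}w_{ij}$ raises the degree without changing the
values, and in this way we can add matrices of different degrees. Call
$H$ \emph{admissible} if, for every $\ell\in\Omega$, the number
\[
r_i(\ell)\,H([z(\ell)])\,r_i(\ell)^*
\]
does not depend on $i$. Finally, put
\[
d_{ij}(H)=(r_i(\lambda)-r_j(\lambda))\,H(\zeta_0)\,
(r_i(\lambda)-r_j(\lambda))^T.
\]

\begin{lemma}\label{l:local}
For each $\zeta\in Z$ there is an admissible $H$ with $H(\zeta)$
positive definite. For $\zeta=\zeta_0$ we may also arrange that
$d_{ij}(H)=|x_i-x_j|^2$ for all $i,j$.
\end{lemma}
\begin{proof}
Write $\zeta$ as a limit of points $[z(\ell)]$, using the constant
sequence $\lambda$ if $\zeta=\zeta_0$. After passing to a subsequence
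and relabelling, we may assume that
$|\ell_1|\le|\ell_2|\le|\ell_3|\le|\ell_4|$ along the sequence. Scaling
$\ell$ does not affect the admissibility condition, so we normalise all
points of $\Omega$ as
\[
\ell=(st,\ t,\ 1,\ -1-t-st),\qquad
s=z_{32}/z_{31},\quad t=z_{21}/z_{31}.
\]
Along the sequence $|z_{ij}|\le3|z_{31}|$ for all $i,j$, so
$z_{31}\ne0$ at $\zeta$. The values $s_0,t_0$ of $s,t$ at $\zeta$
satisfy
\begin{equation}\label{e:point}
|s_0|\le1,\qquad |t_0|\le1,\qquad |1+t_0+s_0t_0|\ge1,\qquad
(s_0,t_0)\notin[0,1]^2,
\end{equation}
the last because $P_{123}(s_0,t_0)=0$. It is enough to find a Hermitian
form on $\C^6$, depending polynomially on $s,t,\bar s,\bar t$, that
always gives $r_1,\dots,r_4$ equal squared lengths and is positive
definite at $(s_0,t_0)$. Indeed, we obtain $H$ from it on multiplying by
a power of $|z_{31}|^2$.

Put $u=r_1-r_4$ and $v=r_2-r_4$, so that $r_3=r_4-stu-tv$. In the three
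columns involving the index $3$, the rows $r_1,r_2,r_4$ form a diagonal
matrix with diagonal entries $\pm1$. Hence $u,v,r_4$, together with the
unit vectors for the other three columns, form a basis of determinant
$\pm1$. We may therefore specify our form by any polynomial Gram matrix
in this basis. Make the three unit vectors orthonormal and orthogonal to
$u,v,r_4$, and give $u,v,r_4$ the Gram matrix
\[
\begin{pmatrix}
2\re p&c&-p\\ \bar c&2\re q&-q\\ -\bar p&-\bar q&B
\end{pmatrix},
\]
where $B$ is a real constant and $p,q,c$ are polynomials in
$s,t,\bar s,\bar t$. Then $r_1,r_2,r_4$ have squared length $B$, and so
does $r_3$ provided that
\begin{equation}\label{e:sphere}
\re\bigl((st+|st|^2)p+(t+|t|^2)q+s|t|^2c\bigr)=0.
\end{equation}
Since $B$ may be taken large, we need only a solution
of~(\ref{e:sphere}) for which the upper left $2\times2$ block $\Gamma$
is positive definite at $(s_0,t_0)$.

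First suppose that $t_0=0$. By~(\ref{e:point}), $s_0$ is not a
non-negative real, so there is $\theta\in\C$ such that both $\theta$ and
$-s_0\theta$ have positive real part. Then we may take
\[
p=\theta(1+\bar t),\qquad q=-\theta s(1+\bar s\bar t),\qquad c=0.
\]

Now suppose that $t_0\ne0$. Regard $\eta=(p,q,c)$ as a vector in $\R^6$,
and write~(\ref{e:sphere}) as $\nu(s,t)\cdot\eta=0$. The vector
$\nu_0=\nu(s_0,t_0)$ is non-zero, as otherwise $(s_0,t_0)=(0,-1)$,
contrary to~(\ref{e:point}). So any solution $\eta_0$ at the single
point $(s_0,t_0)$ extends to the polynomial solution
\[
\eta=\bigl(|\nu|^2\eta_0-(\nu\cdot\eta_0)\nu\bigr)/|\nu_0|^2,
\]
and it remains to find a suitable $\eta_0$.

If $s_0t_0$ or $t_0$ is not real, take $c=0$ and $\re p=\re q=1$, and
solve~(\ref{e:sphere}) for the imaginary part of $p$ or $q$
respectively. Otherwise $s_0$ and $t_0$ are real, and $s_0\ne0$
by~(\ref{e:point}). The corresponding $\ell_i$ are non-zero reals with
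sum zero. By~(\ref{e:point}), $\ell_4$ has the largest modulus and the
other three do not all have the same sign. So exactly two of the
$\ell_i$ are positive. For real $p,q,c$, equation~(\ref{e:sphere}) says
that $\operatorname{tr}(\Delta\Gamma)=0$, where
\[
\Delta=\begin{pmatrix}\ell_1+\ell_1^2&\ell_1\ell_2\\
\ell_1\ell_2&\ell_2+\ell_2^2\end{pmatrix},\qquad
\det\Delta=-\ell_1\ell_2\ell_3\ell_4<0.
\]
As $\Delta$ is indefinite, there is a positive definite solution
$\Gamma$.

When $\zeta=\zeta_0$ we make a particular choice. Put the centre of the
circle at the origin, and let $\Gamma$ be the Gram matrix of $x_1-x_4$
and $x_2-x_4$. Then $p=-(x_1-x_4)\cdot x_4$ and $q=-(x_2-x_4)\cdot x_4$,
and~(\ref{e:sphere}) holds because $|x_3|=|x_4|$. The $d_{ij}(H)$ now
have the required values up to a common positive factor, which we remove
by scaling $H$.
\end{proof}

\begin{lemma}\label{l:approx}
There are subtransitive quadruples $y_1,\dots,y_4$, consisting of
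vectors of equal length with $\sum\lambda_iy_i=0$, whose distances
$|y_i-y_j|$ are arbitrarily close to the distances $|x_i-x_j|$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:local} and compactness, there are admissible matrices
$H_0,\dots,H_M$ such that the open sets on which they are positive
definite cover $Z$, with $H_0$ the matrix found for $\zeta_0$. Take a
continuous partition of unity $\varphi_0,\dots,\varphi_M$ on $Z$,
subordinate to this cover, with $\varphi_0(\zeta_0)=1$. Then
$\sum\varphi_kH_k$ is positive definite throughout $Z$.

The real-valued functions $h(z,\bar z)/|z|^{2d}$, with $h$ a polynomial
of bidegree $(d,d)$ and $d$ arbitrary, form an algebra that contains the
constants and separates the points of projective space. By the
Stone--Weierstrass theorem they approximate the $\varphi_k$ uniformly.
Multiplying by such a function preserves admissibility. So we obtain an
admissible $H$, positive definite on $Z$, with each $d_{ij}(H)$ as close
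as we wish to $|x_i-x_j|^2$.

We may take $H$ to have rational coefficients. To see this, first
average $H$ with the matrix obtained by conjugating its coefficients,
whose value at $\zeta$ is $\overline{H(\bar\zeta)}$. Since $\Omega$ and
$Z$ are invariant under conjugation and $\lambda$ is real, this
preserves all the properties above. Next, the pairs $(\ell,\bar\ell)$
are Zariski dense in $\Omega\times\Omega$, so $H$ is admissible if and
only if
\begin{equation}\label{e:polar}
r_i(\ell)\,H(z(\ell),z(\ell'))\,r_i(\ell')^T
\end{equation}
is independent of $i$, as a Laurent polynomial in $\ell,\ell'$ modulo
the relations $\sum\ell_j=\sum\ell'_j=0$. This condition and the
symmetry $H(z,w)^T=H(w,z)$ are rational linear equations in the real
coefficients of $H$. So we may pass to a nearby rational solution.

Raise the degree $d$ of $H$, if necessary, so that $d\ge\deg g_h$ for
all $h$. By compactness, if $C$ is a large integer then
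\[
H'(z,w)=H(z,w)+C\sum_hg_h(z)g_h(w)(z\cdot w)^{d-\deg g_h}I
\]
is positive definite on the whole of projective space. By
Theorem~\ref{t:cd}, for some $N$ the coefficient matrix of
$(z\cdot w)^NH'(z,w)$ is positive semidefinite; here rows and columns
are indexed by a monomial together with an element of $\{1,\dots,6\}$.
This matrix is rational. So, as in the proof of Corollary~\ref{c:rat},
there are column vectors $f_k$ of \emph{rational} polynomials such that
\begin{equation}\label{e:squares}
(z\cdot w)^NH'(z,w)=\sum_kf_k(z)f_k(w)^T.
\end{equation}

Define real vectors $y_i$ by $y_{ik}=r_i(\lambda)f_k(z(\lambda))$. Then
$\sum\lambda_iy_i=0$. In the commutative ring $\R\otimes_\Q\R$,
substitute $\ell_j=\lambda_j\otimes1$ and $\ell'_j=1\otimes\lambda_j$.
Every $g_h$ vanishes at $z(\lambda)$, so by~(\ref{e:squares}) the
element $\sum_ky_{ik}\otimes y_{ik}$ is $(z(\ell)\cdot z(\ell'))^N$
times the expression~(\ref{e:polar}). It is therefore independent of
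$i$. Hence the $y_i$ have equal lengths, and by Theorem~\ref{t:orbit}
they form a subtransitive set. Finally, (\ref{e:squares}) also gives
$|y_i-y_j|^2=|z(\lambda)|^{2N+2d}\,d_{ij}(H)$, and the lemma follows on
rescaling.
\end{proof}

A convexity argument now removes the error in the distances.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Necessity is Lemma~\ref{l:nec}. For sufficiency, regard the $x_i$ as
points of $\R^2$, and let $\mathcal V$ be the space of quadratic forms
$Q$ on $\R^2$ with $\sum\lambda_iQ(x_i)=0$. The standard form lies in
$\mathcal V$, because the $x_i$ lie on a circle. Let $\mathcal C$ be the
set of $Q\in\mathcal V$ for which some subtransitive quadruple has
squared distances $Q(x_i-x_j)$. Dilates and Cartesian products of
transitive sets are transitive, so $\mathcal C$ is convex.

A quadruple as in Lemma~\ref{l:approx} has the form $y_i=Tx_i+b$ with
$T$ linear. Since $\sum\lambda_i|y_i|^2=0$, the form $Q(x)=|Tx|^2$ lies
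in $\mathcal V$, and so in $\mathcal C$. Thus the standard form is in
the closure of $\mathcal C$.

Now let $Q$ be any positive definite member of $\mathcal V$. It agrees
with an affine function on the four points, so they lie on a circle for
the metric defined by $Q$. The numbers $\lambda_i$, and hence our
hypothesis, do not depend on the metric. So the same argument shows that
$Q$ is in the closure of $\mathcal C$. This closure therefore contains a
neighbourhood of the standard form in $\mathcal V$. A convex set in a
finite-dimensional space has the same interior as its closure, so the
standard form lies in $\mathcal C$. In other words, $x_1x_2x_3x_4$ is
subtransitive.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bs} R.~Bieri and R.~Strebel, Valuations and finitely presented
metabelian groups, \emph{Proc. London Math. Soc. (3)} \textbf{41}
(1980), 439--464.

\bibitem{cd} D.~W.~Catlin and J.~P.~D'Angelo, Positivity conditions for
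bihomogeneous polynomials, \emph{Math. Res. Lett.} \textbf{4} (1997),
555--567.

\bibitem{dangelo} J.~P.~D'Angelo, Holomorphic factorization of matrices
of polynomials, arXiv:math/9708201.

\bibitem{eberhard} S.~Eberhard, Almost all sets of $d+2$ points on the
$(d-1)$-sphere are not subtransitive, \emph{Mathematika} \textbf{59}
(2013), 267--268.

\bibitem{emt} M.~Einsiedler, R.~Mouat and S.~Tuncel, When does a
submodule of $(\R[x_1,\dots,x_k])^n$ contain a positive element?,
\emph{Monatsh. Math.} \textbf{140} (2003), 267--283.

\bibitem{egmrss} P.~Erd\H{o}s, R.~L.~Graham, P.~Montgomery,
B.~L.~Rothschild, J.~Spencer and E.~G.~Straus, Euclidean Ramsey
theorems~I, \emph{J. Combin. Theory Ser. A} \textbf{14} (1973),
341--363.

\bibitem{graham} R.~L.~Graham, Recent trends in Euclidean Ramsey theory,
\emph{Discrete Math.} \textbf{136} (1994), 119--127.

\bibitem{quad} I.~Leader, P.~A.~Russell and M.~Walters, Transitive sets
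and cyclic quadrilaterals, \emph{J. Comb.} \textbf{2} (2011), 457--462;
arXiv:1012.5468.

\bibitem{lrw} I.~Leader, P.~A.~Russell and M.~Walters, Transitive sets
in Euclidean Ramsey theory, \emph{J. Combin. Theory Ser. A} \textbf{119}
(2012), 382--396.

\bibitem{openai} OpenAI, A classification of finite Euclidean Ramsey
configurations, preprint, 23 September 2026,
\texttt{github.com/openai/math}.

\bibitem{heptagon} D.~P\'alv\"olgyi, A cyclic non-Ramsey heptagon,
arXiv:2609.23327.
\end{thebibliography}

\end{document}
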